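\documentclass{amsart}
\usepackage{amssymb, amsmath}

\makeatletter
\@namedef{subjclassname@2020}{%
  \textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\GPP}{\mathsf{GPP}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\pppp}{\mathfrak{p}}

\begin{document}

\title[Back and forth in large products]{A back-and-forth proof of countable dense homogeneity for large products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini and Stepr\={a}ns proved that a product of fewer than $\pppp$ Polish spaces is countable dense homogeneous whenever it has the general position property and its factors are strongly locally homogeneous and strongly $n$-homogeneous for all $n$. Their proof applies Bell's theorem to a $\sigma$-centered forcing poset. We give a short, self-contained proof that involves no forcing. It is a back-and-forth argument of length $\omega$, whose moves are read off from a single pseudointersection.
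\end{abstract}

\subjclass[2020]{54B10, 54E50, 03E17.}

\keywords{Countable dense homogeneous, infinite product, Polish space, general position, pseudointersection number, back-and-forth.}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout, countable sets may be finite, and $\HH(X)$ stands for the group of homeomorphisms of a topological space $X$ onto itself. One calls $X$ \emph{countable dense homogeneous} ($\CDH$) if it is separable and any countable dense subset of $X$ can be mapped onto any other by an element of $\HH(X)$. The remaining terminology is recalled in Section \ref{section_preliminaries}.

The classical source of examples is the following result (see \cite[Theorem 5.2]{anderson_curtis_van_mill}), which is proved by going back and forth between the two dense sets.

\begin{theorem}[Anderson, Curtis, van Mill]\label{theorem_classical}
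If a Polish space is strongly locally homogeneous then it is $\CDH$.
\end{theorem}

Uncountable products were considered by Stepr\={a}ns and Zhou \cite[Theorem 4]{steprans_zhou}, who used general position and a $\sigma$-centered poset to treat $2^\kappa$, $\RRR^\kappa$ and $[0,1]^\kappa$ for infinite $\kappa<\pppp$. Hern\'{a}ndez-Guti\'{e}rrez pointed out a gap in their argument and supplied another forcing proof, written out for $[0,1]^\kappa$ (see \cite[Sections 1 and 6]{hernandez_gutierrez}). The general theorem behind these examples is the main result of Medini and Stepr\={a}ns \cite[Theorem 7.1]{medini_steprans}.

\begin{theorem}[Medini, Stepr\={a}ns]\label{theorem_main}
Let $X=\prod_{\alpha\in\kappa}X_\alpha$ be a product of Polish spaces, where $\kappa<\pppp$. Suppose that:
\begin{itemize}
\item Every factor $X_\alpha$ is strongly locally homogeneous,
\item Every factor $X_\alpha$ is strongly $n$-homogeneous for all $n\in\omega$,
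\item The product $X$ has the general position property.
\end{itemize}
Then $X$ is $\CDH$.
\end{theorem}

By verifying these hypotheses, they obtain applications to products of zero-dimensional spaces and of manifolds with boundary \cite[Section 7]{medini_steprans}. They also show that the bound $\pppp$ cannot be raised \cite[Theorem 8.1]{medini_steprans}, extending a result of Hru\v{s}\'{a}k and Zamora Avil\'{e}s \cite[Theorem 3.3]{hrusak_zamora_aviles}.

The aim of this note is to give a simpler proof of Theorem \ref{theorem_main}. The original proof prepares a countable group of homeomorphisms of each factor, and defines a poset whose conditions control finitely many coordinates. It then checks three families of dense sets, proves $\sigma$-centeredness by means of an independent family of functions, and invokes Bell's theorem \cite{bell}. We will need none of these steps, nor a separate treatment of isolated points.

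The idea is to attach homeomorphisms of \emph{all} the factors, in advance, to each finite stage that a back-and-forth construction could reach. At any stage, some next move changes these homeomorphisms only slightly on a prescribed finite set of coordinates. Since there are only countably many stages, the definition of $\pppp$ lets us choose a move for each of them so that, on any given coordinate, only finitely many of the chosen moves cause a large change. Finitely many large changes do not affect convergence, so it is enough to follow the chosen moves.

Several ingredients come from earlier work. As in \cite{medini_steprans}, we use general position to build the homeomorphism one coordinate at a time, with strong $n$-homogeneity providing the large changes and strong local homogeneity the small ones. The lemmas of Section \ref{section_convergence} are the usual tools for Theorem \ref{theorem_classical}, and the lemma of Section \ref{section_selection} is a known fact about $\gamma$-sets; all three are proved in full. Applying a selection principle to all nodes of a countable tree at once is a standard device in the theory of topological games. Choosing a suitable branch through a tree of partial constructions is also how countable dense homogeneity is derived from non-meager $\mathsf{P}$-filters in \cite{hernandez_gutierrez_hrusak} and \cite[Section 5]{hernandez_gutierrez}. Our contribution is the way these ingredients are combined in Section \ref{section_main}.

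\section{Preliminaries, notation and terminology}\label{section_preliminaries}

We write $|s|$ for the length of a finite sequence $s$, and $s^\frown a$ for the result of appending $a$ to $s$. A family of sets has the \emph{strong finite intersection property} if each of its non-empty finite subfamilies has infinite intersection. A \emph{pseudointersection} of the family is an infinite set $P$ such that $P\setminus A$ is finite for every member $A$. The cardinal $\pppp$ is the least size of a family of subsets of a countably infinite set that has the strong finite intersection property but no pseudointersection. It satisfies $\omega_1\leq\pppp\leq\cccc$ (see \cite{kunen}).

A space is \emph{Polish} if it is separable and its topology is induced by a complete metric. A space $Y$ is \emph{strongly locally homogeneous} if it has a base $\BB$ such that, whenever $x,y\in U\in\BB$, some $g\in\HH(Y)$ sends $x$ to $y$ and fixes every point outside $U$. It is \emph{strongly $n$-homogeneous} if every bijection between two $n$-element subsets of $Y$ extends to an element of $\HH(Y)$.

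Given $X=\prod_{\alpha\in\kappa}X_\alpha$, the projection onto $X_\alpha$ is denoted by $\pi_\alpha$. A set $D\subseteq X$ is in \emph{general position} if $\pi_\alpha\re D$ is injective for every $\alpha\in\kappa$. The product has the \emph{general position property} ($\GPP$) if each of its countable subsets is mapped onto a set in general position by some element of $\HH(X)$.

The only substantial result that we quote is the Hewitt--Marczewski--Pondiczery theorem: a product of at most $\cccc$ separable spaces is separable \cite[Corollary 2.3.16]{engelking}. It serves only to check the separability clause in the definition of $\CDH$.

\section{Small changes and convergence}\label{section_convergence}

This section concerns a single metric space $Y$, whose metric is denoted by $\di$.

\begin{definition}\label{definition_close}
Let $\varepsilon>0$. We call $f,g\in\HH(Y)$ \emph{$\varepsilon$-close} if
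$$
\di\big(f(y),g(y)\big)\leq\varepsilon\quad\text{and}\quad\di\big(f^{-1}(y),g^{-1}(y)\big)\leq\varepsilon\quad\text{for all }y\in Y.
$$
\end{definition}

Note that $f$ and $g$ are $\varepsilon$-close exactly when their inverses are. Our first lemma is a form of the Inductive Convergence Criterion, which goes back to Anderson and Bing \cite{anderson_bing} (compare \cite[Theorem 3.1]{medini_steprans}).

\begin{lemma}\label{lemma_convergence}
Assume that $\di$ is complete, and let $h_n\in\HH(Y)$ for $n\in\omega$. If $h_{n+1}$ and $h_n$ are $2^{-n}$-close for all but finitely many $n$, then $(h_n:n\in\omega)$ converges uniformly to an element of $\HH(Y)$.
\end{lemma}
\begin{proof}
The sequences $(h_n:n\in\omega)$ and $(h_n^{-1}:n\in\omega)$ are uniformly Cauchy, so they converge uniformly to continuous functions $f$ and $g$ respectively. For each $y\in Y$, the continuity of $g$ gives
$$
\di\big(g(f(y)),y\big)=\lim_{n\to\infty}\di\big(g(h_n(y)),h_n^{-1}(h_n(y))\big),
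$$
and this limit is $0$ because $h_n^{-1}\to g$ uniformly. Thus $g\circ f$ is the identity. By symmetry so is $f\circ g$, hence $f\in\HH(Y)$.
\end{proof}

The second lemma is the familiar inductive step in the proof of Theorem \ref{theorem_classical}.

\begin{lemma}\label{lemma_small_change}
Assume that $Y$ is strongly locally homogeneous. Let $h\in\HH(Y)$, let $F\subseteq Y$ be finite, let $x\in Y\setminus F$, and let $\varepsilon>0$. Then there is a non-empty open set $U\subseteq Y\setminus h[F]$ with the following property: for every $y\in U$, some $h'\in\HH(Y)$ is $\varepsilon$-close to $h$, agrees with $h$ on $F$, and sends $x$ to $y$.
\end{lemma}
\begin{proof}
From a base witnessing strong local homogeneity, pick a neighborhood $U$ of $h(x)$ so small that it misses $h[F]$ and both $U$ and $h^{-1}[U]$ have diameter at most $\varepsilon$. Given $y\in U$, let $g\in\HH(Y)$ send $h(x)$ to $y$ and fix every point outside $U$. Set $h'=g\circ h$, so that $h'(x)=y$. The maps $h$ and $h'$ agree outside $h^{-1}[U]$, in particular on $F$, and both map $h^{-1}[U]$ onto $U$. Hence their inverses agree outside $U$, and both map $U$ onto $h^{-1}[U]$. By the bounds on the diameters, $h$ and $h'$ are $\varepsilon$-close.
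\end{proof}

\section{A selection lemma}\label{section_selection}

All the set theory that we need is contained in the next lemma. In the language of selection principles, it is the known fact that sets of size less than $\pppp$ satisfy $\mathsf{S}_1(\Omega,\Gamma)$ for countable covers (see Gerlits and Nagy \cite{gerlits_nagy}, and Galvin and Miller \cite{galvin_miller}). It follows directly from the definition of $\pppp$.

\begin{lemma}\label{lemma_selection}
Let $1\leq\kappa<\pppp$, and let $T$ be a countably infinite set. For $s\in T$, let $C_s$ be a countable set, and let $C_{s,\alpha}\subseteq C_s$ for $\alpha\in\kappa$. Assume that $\bigcap_{\alpha\in\Omega}C_{s,\alpha}\neq\varnothing$ for every $s\in T$ and every non-empty finite $\Omega\subseteq\kappa$. Then one can choose $c(s)\in C_s$ for $s\in T$ so that $\{s\in T:c(s)\notin C_{s,\alpha}\}$ is finite for every $\alpha\in\kappa$.
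\end{lemma}
\begin{proof}
We may take $T=\omega$. Let $S$ be the countable set of all finite sequences $\sigma$ such that $\sigma(i)\in C_i$ for all $i<|\sigma|$. For $\alpha\in\kappa$ and $n\in\omega$, set
$$
A_\alpha=\{\sigma\in S:\sigma(i)\in C_{i,\alpha}\text{ for all }i<|\sigma|\}\quad\text{and}\quad B_n=\{\sigma\in S:|\sigma|>n\}.
$$
By assumption, any intersection of finitely many $A_\alpha$ contains sequences of every length. So the sets $A_\alpha$ and $B_n$ together form a family with the strong finite intersection property. This family has size less than $\pppp$, so it has a pseudointersection $P$. Each $P\cap B_n$ is infinite, so we can pick pairwise distinct $\sigma_n\in P\cap B_n$ for $n\in\omega$. Set $c(n)=\sigma_n(n)$. Given $\alpha\in\kappa$, for all but finitely many $n$ we have $\sigma_n\in A_\alpha$, and therefore $c(n)\in C_{n,\alpha}$.
\end{proof}

\section{The main result}\label{section_main}

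We can now carry out the plan described in the introduction.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
The space $X$ is separable because $\kappa\leq\cccc$. Let $D$ and $E$ be countable dense subsets of $X$. If $X$ is finite then $D=E=X$, so assume that $X$ is infinite. Then $\kappa\geq 1$, and $D$ and $E$ are infinite because finite subsets of $X$ are closed. By the $\GPP$, after replacing $D$ and $E$ with their images under one homeomorphism of $X$, we may assume that $D\cup E$ is in general position. Well-order each of $D$ and $E$ in type $\omega$, and fix a compatible complete metric on each $X_\alpha$.

A \emph{matching} is a finite sequence $t=\big((d_i,e_i):i<n\big)$ of elements of $D\times E$ in which the $d_i$ are pairwise distinct and the $e_i$ are pairwise distinct. We write $\dom(t)=\{d_i:i<n\}$ and $\ran(t)=\{e_i:i<n\}$. The set $T$ of all matchings is countably infinite. Say that $h\in\HH(X_\alpha)$ \emph{realizes} $t$ if
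$$
h\big(d_i(\alpha)\big)=e_i(\alpha)\text{ for all }i<n.
$$
By general position, $d_i(\alpha)\mapsto e_i(\alpha)$ is a bijection between $n$-element subsets of $X_\alpha$. So, by strong $n$-homogeneity, every matching is realized in every factor.

For each $\alpha\in\kappa$, we choose $h^\alpha_t\in\HH(X_\alpha)$ realizing $t$, for all $t\in T$, by recursion on $|t|$. Let $h^\alpha_\varnothing$ be the identity. For a matching $t=s^\frown(d,e)$, proceed as follows:
\begin{itemize}
\item If some element of $\HH(X_\alpha)$ realizes $t$ and is $2^{-|s|}$-close to $h^\alpha_s$, let $h^\alpha_t$ be such an element, and call $t$ \emph{$\alpha$-good},
\item Otherwise, let $h^\alpha_t$ be any element of $\HH(X_\alpha)$ that realizes $t$.
\end{itemize}

Next, we specify the permitted back-and-forth moves. For $s\in T$, let $C_s$ be the set of all matchings $s^\frown(d,e)$ such that:
\begin{itemize}
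\item If $|s|$ is even then $d$ is the least element of $D\setminus\dom(s)$,
\item If $|s|$ is odd then $e$ is the least element of $E\setminus\ran(s)$.
\end{itemize}

\noindent\textbf{Claim.} For every $s\in T$ and every non-empty finite $\Omega\subseteq\kappa$, some $t\in C_s$ is $\alpha$-good for all $\alpha\in\Omega$.

\noindent\textit{Proof.} Set $\varepsilon=2^{-|s|}$. Suppose first that $|s|$ is even, and let $d$ be the least element of $D\setminus\dom(s)$. For each $\alpha\in\Omega$, apply Lemma \ref{lemma_small_change} with
$$
h=h^\alpha_s,\qquad F=\pi_\alpha[\dom(s)],\qquad x=d(\alpha),
$$
noting that $x\notin F$ by general position. This yields a non-empty open $U_\alpha\subseteq X_\alpha$ that misses $h[F]=\pi_\alpha[\ran(s)]$. As $E$ is dense and $\Omega$ is finite, there is $e\in E$ with $e(\alpha)\in U_\alpha$ for all $\alpha\in\Omega$. Since $\Omega\neq\varnothing$, we have $e\notin\ran(s)$, so $t=s^\frown(d,e)$ belongs to $C_s$. For $\alpha\in\Omega$, the homeomorphism that the lemma provides for $y=e(\alpha)$ realizes $t$ and is $\varepsilon$-close to $h^\alpha_s$. Hence $t$ is $\alpha$-good.

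If $|s|$ is odd, let $e$ be the least element of $E\setminus\ran(s)$, and apply the lemma with
$$
h=(h^\alpha_s)^{-1},\qquad F=\pi_\alpha[\ran(s)],\qquad x=e(\alpha).
$$
Now $U_\alpha$ misses $\pi_\alpha[\dom(s)]$. Pick $d\in D$ with $d(\alpha)\in U_\alpha$ for all $\alpha\in\Omega$. As before, $t=s^\frown(d,e)\in C_s$. For $\alpha\in\Omega$, the inverse of the homeomorphism provided for $y=d(\alpha)$ shows that $t$ is $\alpha$-good. $\blacksquare$

By the Claim, Lemma \ref{lemma_selection} applies to the sets $C_{s,\alpha}=\{t\in C_s:t\text{ is }\alpha\text{-good}\}$. So we can choose $c(s)\in C_s$ for $s\in T$ in such a way that, for each $\alpha\in\kappa$, the matching $c(s)$ is $\alpha$-good for all but finitely many $s$. Define
$$
t_0=\varnothing\quad\text{and}\quad t_{n+1}=c(t_n),
$$
and write $t_{n+1}=t_n{}^\frown(d_n,e_n)$. By the definition of $C_s$, the first $k$ elements of $D$ lie in $\dom(t_{2k})$ and the first $k$ elements of $E$ lie in $\ran(t_{2k})$. Therefore $D=\{d_n:n\in\omega\}$ and $E=\{e_n:n\in\omega\}$.

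Fix $\alpha\in\kappa$. Since $|t_n|=n$, the $t_n$ are pairwise distinct. So, for all but finitely many $n$, the matching $t_{n+1}$ is $\alpha$-good, and thus $h^\alpha_{t_{n+1}}$ and $h^\alpha_{t_n}$ are $2^{-n}$-close. By Lemma \ref{lemma_convergence}, the sequence $(h^\alpha_{t_n}:n\in\omega)$ converges to some $h_\alpha\in\HH(X_\alpha)$. Since $h^\alpha_{t_n}\big(d_i(\alpha)\big)=e_i(\alpha)$ whenever $n>i$, we get $h_\alpha\big(d_i(\alpha)\big)=e_i(\alpha)$ for every $i\in\omega$.

It follows that the homeomorphism $\prod_{\alpha\in\kappa}h_\alpha$ of $X$ sends $d_i$ to $e_i$ for every $i\in\omega$, so it maps $D$ onto $E$.
\end{proof}

\end{document}
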